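# Optimal bounds for parallel cut elimination, and the normal form of the Taylor expansion of proof nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chouquet and Vaux Auclair bounded the size of the antireducts of a proof net under parallel cut elimination. Their bound depends on the length $n$ of switching paths and on the number $m$ of jumps to a common node. We determine the true order of growth. One step divides size by at most $\rho^{n/2+O(1)}$, where $\rho^2=m\rho+m$, and this is attained. For $k$ steps the optimal ratio is $(m+1)^{\exp_{k-1}(\Theta(n))}$, and paths reach length $\exp_k(\Theta(n))$. Here $\exp_k$ is a tower of $k$ exponentials and the constants are absolute.

We then remove two hypotheses from their application to multiplicative exponential linear logic (MELL). Their finiteness theorem holds for all acyclic nets, with no assumption on jumps. For a normal target it also holds with no bound on the number of steps: a multinomial coefficient, which depends on the target only, is an optimal bound on the number of approximants reducing to it. Hence the Taylor expansion of every untyped acyclic MELL net has a normal form with finite coefficients, and we give a formula for them.

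## 1. Introduction

### 1.1. Context: reducing infinite sums of approximants

Taylor expansion turns a λ-term, or a proof of linear logic, into an infinite linear combination of multilinear approximants. To reduce such a combination termwise over the rationals, one needs to know that each result receives finitely many contributions.

For the λ-calculus, Ehrhard and Regnier proved that a normal resource term comes from at most one approximant of a given term, and computed its coefficient [ER08, ER06]. They rely on a coherence relation that has no counterpart for proof nets [Tas09]. Vaux gave another method, which bounds the size of antireducts under parallel reduction [Vau19].

Chouquet and Vaux Auclair [CV21] carried this second method over to nets. They consider acyclic nets in which each $\bot$-link or weakening jumps to another node. Suppose that switching paths in $p$ have length at most $n$, and that at most $m$ jumps share a target. If $p$ reduces to $q$ in one parallel step, they obtain
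$$|p|\le 2(n+1)\bigl(1+2(2m)^{n+1}\bigr)\,|q|,$$
and they bound the length of paths in $q$ by a function $\varphi(n)$ of factorial growth. They deduce that finitely many approximants of an MELL net $P$ reduce to a given net in $k$ parallel steps, provided $P$ admits an acyclic choice of jumps.

### 1.2. Motivation: sharpness and normal forms

Two questions remain. The first is whether these estimates are sharp. Iterating them gives a tower of factorials, and [CV21] gives no lower bound. Optimal towers are known for reduction lengths in the typed λ-calculus [Bec01, Cla15], but they depend on the order of types, and our nets are untyped.

The second is whether the Taylor expansion of a net can be normalized. This requires finiteness with no bound on $k$. One would also like to dispense with jumps, since some acyclic nets admit no acyclic choice of them. Chouquet's thesis treats the simulation of cut elimination steps with coefficients [Cho19]. Dufour and Mazza prove a general commutation theorem between Böhm trees and Taylor expansion, for sets of approximants [DM24]. Neither kind of statement says that the coefficients of the normal form are finite.

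### 1.3. Our approach: counting in subgraphs, and expanding on demand

Put $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$. Consider the nets $p$ of [CV21] with parameters $n$ and $m$ as above, and their reducts $q$ in $k$ parallel steps. Let $S_k(n,m)$ be the supremum of $|p|/|q|$. Let $L_k(n)$ be the supremum, over all $m$, of the length of paths in $q$. The case $m=0$ is that of nets without $\bot$-links or weakenings.

**Theorem A.** *Let $m\ge1$, and let $\rho$ be the positive root of $\rho^2=m\rho+m$. For $n\ge2$,*
$$\rho^{n/2-2}\le S_1(n,m)\le\rho^{n/2+11}.$$
*For all $k\ge1$ and $n\ge5000$, with $c=1/5000$,*
$$\exp_k(cn)\le L_k(n)\le\exp_k(2n+2),$$
$$\exp_{k-1}(cn)\le S_k(n,0)\le\exp_{k-1}(4n+4),$$
$$(m+1)^{\exp_{k-1}(cn)}\le S_k(n,m)\le(m+1)^{\exp_{k-1}(4n+4)}.$$

The upper bounds come from counting vertices in subgraphs of bounded degree. For the lower bounds, we nest the slipknots of [CV21] so as to gain one exponential at every step.

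**Theorem B.** *Let $P$ be an acyclic MELL net, with no typing and no jumps, and let $\mathcal T(P)$ be its Taylor expansion.*

1. *For every resource net $q$ and every $k$, finitely many elements of $\mathcal T(P)$ reduce to $q$ in $k$ parallel steps.*
2. *Let $q$ be normal, with $r$ links $!$, of which $r_j$ have arity $j$. At most $r!/\prod_j r_j!$ elements of $\mathcal T(P)$ reduce to $q$, in any number of steps. This bound is optimal for every sequence $(r_j)$.*
3. *Consequently $\mathcal T(P)$ has a normal form. The coefficient of $q$ in it is $N/\prod_j(j!)^{r_j}$, for an explicit integer $N\le r!/\prod_jr_j!$.*

For the first item, we allow a more general kind of jump. For the others, we run a deterministic machine that reduces $P$ outside boxes, and expands a box only when no cut can consume it.

The use of a machine is inspired by [ER06], and the treatment of coefficients by automorphism groups follows [OV22]. Bounding reduction outside boxes by the size of an approximant is an idea of [dCPT11].

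### 1.4. Outline

Section 2 fixes definitions. Section 3 bounds size over one step, Section 4 bounds the growth of paths, and Section 5 iterates these bounds. Section 6 gives the lower bounds and completes Theorem A. Section 7 proves Theorem B, and Section 8 concludes.

## 2. Definitions

### 2.1. Nets

We use the term syntax of [CV21], and treat multiplicative nets and resource nets together. Variables come with an involution $x\mapsto\bar x$ without fixed points. **Trees** are given by
$$t::=x\mid\otimes(t_1,\dots,t_a)\mid ⅋(t_1,\dots,t_a)\mid\ !(t_1,\dots,t_a)\mid\ ?(t_1,\dots,t_a),\qquad a\ge0.$$
A subtree other than a variable is a **link**, and its immediate subtrees are its **premises**. The links $\otimes$ and $!$ are **positive**, and the other two are **negative**. Premises of $!$ and $?$ are unordered. We write $1=\otimes()$ and $\bot=⅋()$.

A **cut** is an unordered pair of trees $\langle t,s\rangle$. A **net** $p=(\vec c\,;\vec t\,)$ consists of finitely many cuts and a finite list of trees, its conclusions. Each variable occurs at most once in $p$. If $x$ occurs then so does $\bar x$, and the two form an **axiom**.

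The **wires** of $p$ are the occurrences of subtrees, and $|p|$ is their number. Nets are taken up to isomorphism, so there are finitely many of each size.

### 2.2. Cut elimination

The reduction $p\to q$ eliminates one cut, as follows.

- The cut $\langle\otimes(t_1,\dots,t_a),⅋(s_1,\dots,s_a)\rangle$ is replaced with its **residuals** $\langle t_i,s_i\rangle$. The same holds for $\langle!(t_1,\dots,t_a),?(s_1,\dots,s_a)\rangle$, with any ordering of the premises. These cuts are **multiplicative** if $a\ge1$ and **evanescent** if $a=0$.
- An **axiom cut** $\langle x,t\rangle$, where $\bar x$ does not occur in $t$, is deleted, and $t$ is substituted for $\bar x$.

Each step removes two wires.

A **parallel step** $p\rightrightarrows q$ eliminates a selected set of cuts, all of them already reducible in $p$. The variables $x$ used by the selected axiom cuts must belong to distinct axioms. The order of the eliminations is then irrelevant.

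### 2.3. Paths and jumps

A **switched graph** is a finite multigraph in which some edges are marked as *switched* at one of their two ends. A **switching** keeps all vertices and all unswitched edges. At each vertex where some edges are switched, it keeps exactly one of these. The graph is **acyclic** if every switching is a forest [DR89]. A **path** is a simple path contained in some switching, and its length is its number of edges.

The graph of a net has the wires as vertices. It has an edge for each axiom, an edge for each cut, and an edge from each link to each of its premises. A premise edge is switched at the link when that link is negative.

A net may carry **jumps**, which are additional unswitched edges. We use two measures:

- $\mathrm{ln}(p)$ is the maximal length of a path, jumps included;
- $\mathrm{jd}(p)$ is the least $m\ge0$ such that each wire meets at most $m$ jumps, or at most $m+1$ if it is a nullary negative link.

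A net with jumps is **admissible** if it is acyclic and satisfies one of the following conditions.

- **(J)** Each nullary negative link is the source of one jump, and there are no other jumps.
- **(C)** Every switching is connected.

Condition (J) defines the nets of [CV21], and our two measures then agree with theirs. The quantities $S_k$ and $L_k$ refer to this case. Condition (C) will serve in Section 7.

Jumps follow reduction. A multiplicative step moves the jumps at each eliminated link to one of its premises. An axiom step contracts the edges $\bar xx$ and $xt$. Under (J), an evanescent step contracts the cut and the jump issued from its negative link. Under (C), we never need to carry jumps through an evanescent step.

## 3. Bounding the size of antireducts: one step

Fix a step $p\rightrightarrows q$, where $p$ is acyclic, $\mathrm{ln}(p)\le n$ and $\mathrm{jd}(p)\le m$. Let $p'$ be obtained by eliminating only the selected axiom and evanescent cuts. Each multiplicative step loses two wires and leaves at least one residual, so
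$$|p'|\le2|q|.\tag{1}$$

### 3.1. Axiom cuts

The edges contracted by the selected axiom cuts form disjoint paths. Each of these alternates equal numbers of axioms and cuts, so it contains at most one link. We call these paths **spines**. Every other wire, unless it lies in a selected evanescent cut, counts as a spine of length zero. Spines are in bijection with the wires of $p'$.

**Lemma 3.1.** *If no evanescent cut is selected, then $|p|\le2(n+1)|q|$ and $\mathrm{jd}(q)\le2(n+1)m$.*

*Proof.* A spine has at most $n+1$ wires, so the first bound follows from (1).

For the second, perform the multiplicative steps first. They add at most $m$ jumps to each wire. Each wire of $q$ then collects the jumps of one spine. There are at most $2(n+1)m$ of these, plus one if the spine contains a nullary negative link. In that case the wire of $q$ is this link. ∎

### 3.2. Evanescent cuts

Assume $m\ge1$. The positive root $\rho$ of $\rho^2=m\rho+m$ satisfies $1.6<\rho<m+1\le\rho^2$.

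**Theorem 3.2.** *If $p$ is admissible, then $|p|\le\rho^{n/2+11}\max(1,|q|)$.*

*Proof.* Call *cluster* a connected component of the subgraph induced by the wires of the selected evanescent cuts.

Under (J), each cluster has a jump to a spine. Otherwise its $2j$ vertices would carry $j$ cuts and $j$ jumps, which gives a cycle. Under (C), a cluster with no jump to a spine is the whole net.

Attach each cluster to a spine by one such jump, when there is one. This partitions the wires into at most $\max(1,|p'|)$ *blocks*. A block is connected by unswitched edges, so it is a tree of diameter at most $n$. Choose a vertex $z$ of the block within distance $r=\lceil n/2\rceil$ of all the others.

Call *branch* a part of the block that lies beyond a jump and contains no wire of the spine. Let $f(j)$ be the largest number of vertices of a branch within distance $j$ of its entry vertex, with $f(j)=0$ for $j<0$.

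The entry vertex lies in an evanescent cut. Apart from the entering jump, this cut meets at most $2m$ jumps, and at most $m$ of them are at the entry vertex. Since $f$ is nondecreasing,
$$f(j)\le2+mf(j-1)+mf(j-2)\qquad(j\ge0).$$
Hence $g=f+2$ satisfies $g(j)\le mg(j-1)+mg(j-2)$. It follows that $g(j)\le2\rho^{j+2}$ for $j\ge-2$.

Let $R$ consist of the spine, the path from $z$ to the spine, and the evanescent cuts that meet this path. If the block has no spine, let $R$ be the cut containing $z$. Then $R$ has at most two vertices at each distance from $z$. The rest of the block consists of branches, with at most $m+1$ attached to each vertex of $R$. So the size of the block is at most
$$\sum_{i=0}^r2\bigl(1+(m+1)f(r-i-1)\bigr)\le4(m+1)\sum_{i=0}^r\rho^{r-i+1}\le12(m+1)\rho^{r+1}.$$
We conclude by (1), using $24\le\rho^7$, $m+1\le\rho^2$ and $r\le(n+1)/2$. ∎

## 4. Variations of $\mathrm{ln}(p)$ under reduction

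After an axiom or evanescent step, every switching is a contraction of a switching of the original net. These steps therefore preserve acyclicity and connectedness, and do not increase $\mathrm{ln}$. Only multiplicative steps need attention.

### 4.1. One multiplicative cut

Let $p$ be acyclic. Let $p\to q$ eliminate a multiplicative cut between a positive link $t_0$ and a negative link $s_0$, with residuals $\langle t_i,s_i\rangle$. The residuals and the moved jumps are the **new** edges of $q$, and its other edges are **old**.

Each edge of $q$ has a **lift** in $p$:

- an old edge lifts to itself;
- the residual $t_is_i$ lifts to $t_it_0s_0s_i$;
- a jump $ut_0$ moved to $ut_i$ lifts to $ut_0t_i$, and likewise for $s_0$.

For a path $\chi$ of $q$, let $\hat\chi$ be the union of the lifts of its edges. The next lemma is a form of the slipknot analysis of [CV21].

**Lemma 4.1.**

1. *The net $q$ is acyclic.*
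2. *The ends of any path $\chi$ of $q$ are joined by a path of $p$ contained in $\hat\chi$.*
3. *The vertices $t_0$ and $s_0$ have degree at most $5$ in $\hat\chi$.*

*Proof.* Let $K$ be the set of edges at $t_0$ or $s_0$, and call their other ends *ports*. By acyclicity, $K$ is a tree whose leaves are the ports. Two distinct ports are joined by a switching path in $K$, unless both are premises of $s_0$. Acyclicity therefore gives:

$(*)$ A nonempty path of old edges between two ports joins two premises of $s_0$.

The new edges form a forest on the ports. Each component consists of one residual with pendant jumps, so it contains exactly one premise of $s_0$.

Split a path or a switching cycle of $q$ into maximal runs of old edges and of new edges. A new run has at least one end that is not a premise of $s_0$. By $(*)$, both ends of an old run lying between new runs are premises of $s_0$. A cycle would need runs of both kinds, so there is none, which proves (1). The same two facts show that a path has at most two new runs.

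If $\chi$ has one new run, replace it with the path in $K$ between its ends. If it has two, they go from a port $u$ to some $s_i$, and from some $s_j$ to a port $v$. Neither $u$ nor $v$ is a premise of $s_0$. Replace the whole portion from $u$ to $v$ with the path in $K$ between them. This path lies in $\hat\chi$, because the lifts of both runs contain $s_0$. This proves (2).

Finally, count the edges of $\hat\chi$ at $t_0$, or at $s_0$, other than the cut. A single run contributes at most three. If there are two runs, each ends at a premise of $s_0$ and contributes at most two. This proves (3). ∎

### 4.2. A parallel step

**Theorem 4.2.** *Let $p$ be admissible and $p\rightrightarrows q$. Assume that (J) holds or that no evanescent cut is eliminated. Then $q$ is admissible and $\mathrm{ln}(q)\le4^{\mathrm{ln}(p)}$.*

*Proof.* We may assume that all selected cuts are multiplicative. Lemma 4.1 gives acyclicity, and (J) is clearly preserved. Each step lowers by two both the number of vertices and the number of edges of a switching. As switchings are forests, (C) is preserved too.

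Let $\chi$ be a path of $q$ starting at $u$, and let $H$ be its iterated lift to $p$. This subgraph does not depend on the order of the eliminations. Lifting never increases the degree of a vertex that is already present. So the vertices of $\chi$ have degree at most $2$ in $H$, and $u$ has degree at most $1$. To bound the degrees of the two links of a selected cut, eliminate that cut last and apply Lemma 4.1(3). Thus $H$ has maximal degree at most $5$.

Apply Lemma 4.1(2) repeatedly to the prefixes of $\chi$. Every vertex of $\chi$ is then joined to $u$ by a path of $p$ inside $H$, whose length is at most $\mathrm{ln}(p)$. There are at most $4^{j-1}$ simple paths of length $j$ from $u$ in $H$. So $\chi$ has at most $\sum_{j=1}^{\mathrm{ln}(p)}4^{j-1}$ vertices other than $u$. ∎

## 5. Bounding the size of antireducts: iterated case

**Theorem 5.1.** *Let $p$ be admissible, with $\mathrm{ln}(p)\le n$ and $\mathrm{jd}(p)\le m$, where $n\ge2$ and $m\ge1$. If $p\rightrightarrows^kq$ with $k\ge1$, then*
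$$|p|\le(m+1)^{\exp_{k-1}(4n+4)}\max(1,|q|).$$
*If no evanescent cut is eliminated, then $|p|\le\exp_{k-1}(4n+4)\,|q|$. Under (J), moreover, $\mathrm{ln}(q)\le\exp_k(2n+2)$.*

*Proof.* Write $p=p_0\rightrightarrows\dots\rightrightarrows p_k=q$ and $N_i=\exp_i(2n+2)$. Wherever Theorem 4.2 applies, induction gives $2\,\mathrm{ln}(p_i)+2\le N_i$. This proves the last claim.

For $k=1$, the size bounds follow from Theorem 3.2 and Lemma 3.1. Let $k\ge2$ and put $N=N_{k-1}$, so that $N\ge64$ and $N^2\le\exp_{k-1}(4n+4)$.

An evanescent cut neither affects nor is affected by other eliminations. We may therefore postpone all evanescent eliminations to the last step. Since $N_{i+1}\ge N_i^2$, we have $N_0\cdots N_{k-2}\le N$. Lemma 3.1 then gives
$$|p|\le N|p_{k-1}|,\qquad\mathrm{jd}(p_{k-1})\le Nm.$$

If the last step has no evanescent cut, it contributes a factor at most $N$. In general, Theorem 3.2 bounds the total factor by
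$$N(Nm+1)^{N/4+11}\le(m+1)^{\log_2N+(1+\log_2N)(N/4+11)}\le(m+1)^{N^2}.\qquad∎$$

## 6. Optimality of the bounds

All nets in this section use only $\otimes$ and $⅋$, and satisfy (J).

### 6.1. One step

**Proposition 6.1.** *For $n\ge2$ and $m\ge1$, we have $S_1(n,m)\ge\rho^{n/2-2}$.*

*Proof.* Let $C_j$ be empty for $j\le0$. For $j\ge1$, let $C_j$ consist of:

- a cut $\langle1,\bot\rangle$, whose $\bot$ is the *root* of $C_j$;
- $m$ copies of $C_{j-1}$, whose roots jump to this $\bot$;
- $m$ copies of $C_{j-2}$, whose roots jump to this $1$.

All wires of $C_j$ are within distance $j$ of its root. By induction, $C_j$ has at least $2\rho^{j-1}$ wires.

Take $j=\lfloor n/2\rfloor$, add a conclusion $1$, and let the root of $C_j$ jump to it. This net has $\mathrm{ln}\le n$ and $\mathrm{jd}\le m$, and it reduces to $(;1)$ in one parallel step. ∎

### 6.2. Gaining one exponential at each step

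A **decomposition** of a net is a partition of its wires into **pieces** such that:

- every edge other than a cut lies inside a piece;
- each piece is acyclic;
- the pieces, with the cuts as edges, form a tree, which we take to be rooted.

The **span** of a piece is the maximal number of vertices on a path inside it. If the tree has height at most $h$ and all spans are at most $\delta$, then the net is acyclic and
$$\mathrm{ln}<(2h+1)\delta.\tag{2}$$

**Lemma 6.2.** *Let $q$ have a decomposition of height at most $2^{h+1}$, where $h\ge1$, with spans at most $\delta$. Then $p\rightrightarrows q$ for a net $p$ with the same jumps, which has a decomposition of height at most $h$ with spans at most $5\delta+5$. The step eliminates all cuts of $p$, and they are multiplicative.*

*Proof.* Define words of parentheses by $W_0=\varepsilon$ and $W_{j+1}=(W_j)(W_j)$. The word $W_h$ has nesting depth $h$ and length $2^{h+2}-4\ge2^{h+1}$. Label the cuts between depths $i-1$ and $i$ of the tree with its $i$-th letter.

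Let $c$ be a cut labelled by an opening parenthesis at position $i$, matched at position $i'$. Its *region* is the set of pieces that descend from $c$ and have depth between $i$ and $i'-1$. The cuts leaving this region are $c$ and its descendants at position $i'$. Write them $\langle t_j,s_j\rangle$ for $0\le j\le a$, with $s_j$ inside the region. Replace them with the single cut
$$\langle\otimes(t_0,\dots,t_a),⅋(s_0,\dots,s_a)\rangle.$$
Do this for every such $c$, and call the result $p$. Each cut of $q$ is used exactly once, so $p\rightrightarrows q$.

Count the whole tree as one more region. Any two regions are nested or disjoint. To a region $U$ we associate a new piece, made of:

- the old pieces that lie in $U$ and in no smaller region;
- the $\otimes$-links of the maximal regions strictly inside $U$;
- the $⅋$-link of $U$, if it has one.

Each new cut joins the piece of a region to that of the next larger region. So the new pieces form a tree of height at most $h$.

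The depths in $U$ correspond to the gaps of a word $W_j$. The old pieces we have kept sit at three depths at most: before, between and after the two outer pairs of parentheses. With the $\otimes$-links, they form a tree of height at most four, in which pieces and links alternate.

A path in the new piece therefore meets at most five old pieces and four $\otimes$-links. The $⅋$-link is a leaf of every switching of the new piece, and adds at most one vertex. So the new piece is acyclic, with span at most $5\delta+5$. ∎

Iterating this lemma would make spans grow exponentially with the number of steps. We avoid this by setting the old pieces aside at every second step. Call a decomposition **narrow** if all spans are at most $156$, and at most $155$ for pieces that meet more than one cut.

**Lemma 6.3.** *Let $q$ have a narrow decomposition of height at most $\exp_2(h)$, where $h\ge2$. Then $p\rightrightarrows^2q$ for a net $p$ with the same jumps, which has a narrow decomposition of height at most $h$.*

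*Proof.* We may assume that $q$ has a cut. For each piece $X$, let $z_1,\dots,z_a$ be its wires that are sides of cuts. Form a substitute for $X$ from fresh axioms $x_j,\bar x_j$ and the conclusion $\otimes(\bar x_1,\dots,\bar x_a)$. If $a=1$, omit the link and take $\bar x_1$ as the conclusion.

Join the substitutes by the cuts of $q$, with $x_j$ in place of $z_j$. This gives a net $q^*$ with the same tree and spans at most $5$. Two applications of Lemma 6.2 give
$$p^*\rightrightarrows q_1^*\rightrightarrows q^*,$$
where $p^*$ has a decomposition of height at most $h-1$ with spans at most $155$.

Form $p$ by attaching each $X$ to $p^*$ through the cut
$$\langle\otimes(\bar x_1,\dots,\bar x_a),⅋(z_1,\dots,z_a)\rangle,$$
or through $\langle\bar x_1,z_1\rangle$ if $a=1$. Each $X$, with its new $⅋$-link if any, becomes a leaf of the tree. Its span increases by at most one, and only if $a>1$. The resulting decomposition is narrow and has height at most $h$.

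In a first step, eliminate the cuts of $p^*$ and the multiplicative attaching cuts. In a second step, eliminate the cuts of $q_1^*$ and the axiom cuts $\langle\bar x_j,z_j\rangle$. This substitutes $z_j$ for $x_j$ and yields $q$. ∎

**Corollary 6.4.** *Let $j\ge0$ and $h\ge2$. A net with a narrow decomposition of height at most $\exp_j(h)$ is a $j$-step parallel reduct of an acyclic net with the same jumps and $\mathrm{ln}<785(2h+1)$.*

*Proof.* Apply Lemma 6.3 $\lfloor j/2\rfloor$ times, and then Lemma 6.2 once if $j$ is odd. The height is now at most $h$ and the spans are at most $785$. Conclude by (2). ∎

*Proof of Theorem A.* The upper bounds are Theorems 3.2 and 5.1, and the lower bound on $S_1$ is Proposition 6.1. For the others, let $n\ge5000$ and $h=\lfloor n/1570\rfloor-1$. Then $h\ge2$, $h\ge cn$ and $785(2h+1)\le n$.

Consider first the chain
$$(\langle\bar x_0,x_1\rangle,\dots,\langle\bar x_{D-1},x_D\rangle;\ x_0,\bar x_D).$$
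Its axioms form a narrow decomposition of height $D$. It has a path of length $2D+1$. It has $2D+2$ wires and reduces to a single axiom in one parallel step. Corollary 6.4 with $j=k$ and $D=\exp_k(h)$ gives the bound on $L_k(n)$. With $j=k-1$ and $D=\exp_{k-1}(h)$, it gives the bound on $S_k(n,0)$.

Next, form a piece from a link $1$, from $m$ links $\bot$ jumping to it, and from one more $\bot$ jumping to one of these. Its span is at most $4$. Arrange such pieces in a complete $(m+1)$-ary tree of height $D$, cutting each $\bot$ against the $1$ of a child. At the leaves, use a lone $1$ as the piece.

This net has $\mathrm{jd}=m$ and at least $(m+1)^D$ wires, and it reduces to $(;1)$ in one parallel step. Corollary 6.4 with $j=k-1$ and $D=\exp_{k-1}(h)$ gives the bound on $S_k(n,m)$. ∎

## 7. Taylor expansion

### 7.1. MELL nets and their expansions

We present boxes by a tree, as in [GPT22]. This is the syntax of [CV21] with auxiliary ports left implicit, and without jumps.

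An **MELL net** $P$ is a net together with a finite rooted tree $B$ of **levels** and a level $\ell(w)\in B$ for each wire $w$. We write $\beta\le\gamma$ when $\gamma$ is $\beta$ or a descendant of $\beta$. We require that:

- conclusions are at the root level, and the two ends of an axiom or a cut are at the same level;
- the premises of a $\otimes$-link or a $⅋$-link are at the level of the link;
- each premise $t$ of a $?$-link $u$ satisfies $\ell(u)\le\ell(t)$;
- each $!$-link has one premise, whose level is a child of the level of the link, and this defines a bijection between $!$-links and non-root levels.

A non-root level $b$ is a **box**. We write $!_b$ for its link. Its **content** consists of the wires of level $\ge b$.

For each level $\beta$, let $G_\beta$ be the switched graph induced on the wires of level $\beta$, with the following additional edges. Whenever a $?$-link $u$ of level $\beta$ has a premise in the content of a child $b$ of $\beta$, that premise gives an edge from $u$ to $!_b$, switched at $u$. The net $P$ is **acyclic** if all the $G_\beta$ are.

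This is weaker than the hypothesis of [CV21]. For instance, $(;\otimes(x,\bot),\bar x)$ is acyclic, but any jump from its $\bot$ creates a cycle.

An **expansion** of $P$ is a map $\tau:A\to B$ from a finite rooted tree, which preserves the root and the parent relation. These are the thick subtrees of [Bou09]. An isomorphism of expansions is an isomorphism of trees that commutes with the maps to $B$.

The resource net $P[\tau]$ has as wires the pairs $(w,a)$ with $\tau(a)=\ell(w)$. Axioms and cuts are copied for each $a$. The premises of $(w,a)$ are the wires $(w',a')$ such that $w'$ is a premise of $w$ and $a\le a'$. The **Taylor expansion** of $P$ is
$$\mathcal T(P)=\sum_{[\tau]}\frac1{|\mathrm{Aut}\,\tau|}\,P[\tau],$$
where $[\tau]$ ranges over isomorphism classes. We also write $\mathcal T(P)$ for the support of this sum.

This agrees with the usual definition, in which $n$ numbered copies of a box have weight $1/n!$. Indeed, $\mathrm{Aut}\,\tau$ acts freely on the numberings of copies.

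### 7.2. Paths in Taylor expansion

We use the existence of a splitting $⅋$, due to Danos [Dan90], in the following form.

> Suppose that an acyclic switched graph has a vertex at which at least two edges are switched. Then it has such a vertex $v$ with the property that every cycle of the underlying multigraph through $v$ uses two edges switched at $v$.

In this generality, it is the parametrized Yeo theorem of [DLTV26], applied to the set of cusp-points.

**Lemma 7.1.** *Unswitched edges can be added to any nonempty acyclic switched graph so that all its switchings become trees.*

*Proof.* We argue by induction on the number of vertices. If at most one edge is switched at each vertex, the graph is a forest and we complete it to a tree.

Otherwise take $v$ as above. Let $G_1$ be the union of the components of $G-v$ reached by the edges switched at $v$, and let $G_2$ be the rest of the graph. The edges between $G_1$ and $G_2$ are exactly those switched at $v$. Complete $G_1$ and $G_2$ by induction. Each switching now consists of two trees joined by one edge. ∎

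The next lemma adapts the analysis of paths in [CV21] to condition (C).

**Lemma 7.2.** *Let $P$ be acyclic, with a tree of levels of height $d$. Every $P[\tau]$ can be given jumps that make it admissible, with $\mathrm{ln}\le2^d|P|$ and $\mathrm{jd}\le2|P|$.*

*Proof.* Complete each $G_\beta$ by Lemma 7.1, and copy the added edges as jumps, for each $a$ over $\beta$.

It may happen that a $?$-link $u$ has premises while its copy $(u,a)$ has none. In that case, choose an edge of $G_{\ell(u)}$ from $u$ to a link $!_b$ that represents a premise of $u$, and add a jump from $(u,a)$ to $(!_b,a)$. Each of the two kinds of jumps contributes at most $|P|$ jumps at any wire.

Fix a switching of $P[\tau]$. For $a\in A$, let $Z_a$ be its restriction to the wires $(w,a')$ with $a\le a'$. The choices made at $a$ determine a switching of the completed graph $G_{\tau(a)}$, which is a tree. We obtain $Z_a$ from this tree by replacing each vertex $!_b$ with a graph. That graph consists of $(!_b,a)$, joined by one edge to $Z_{a'}$ for each child $a'$ of $a$ over $b$.

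By induction, $Z_a$ is a tree, and a path in it meets at most two of the $Z_{a'}$ for each $b$. Such a path has at most $2^ew$ vertices, where $e$ is the height of the subtree of $B$ at $\tau(a)$ and $w$ counts the wires of $P$ at levels $\ge\tau(a)$. Taking $a$ to be the root gives the result. ∎

By Theorem 5.1, the elements $p$ of $\mathcal T(P)$ with $p\rightrightarrows^kq$ have bounded size. This proves **Theorem B(1)**.

### 7.3. Expanding boxes on demand

A **clash** is a cut between two links that is neither a $!/?$ cut nor a $\otimes/⅋$ cut with equal arities. A net is **normal** if all its cuts are clashes.

On finite sums of acyclic resource nets, a $!/?$ cut reduces to the sum over all bijections between its two sets of premises [ER05]. This sum is zero if the arities differ. Reduction terminates because size decreases, and it is confluent because eliminations commute. Thus each $p$ has a normal form $\mathrm{NF}(p)$, with coefficients in $\mathbb N$. For any cut of $p$ that is not a clash,
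$$\mathrm{NF}(p)=\sum_\sigma\mathrm{NF}(p_\sigma),\tag{3}$$
where the $p_\sigma$ are the results of eliminating it. For normal $q$, the coefficient $\mathrm{NF}(p)_q$ is nonzero exactly when $p\to^*q$.

A **state** is an acyclic MELL net in which we also allow **open** $!$-links. These have any arity and no box, and lie at the root level together with their premises. We require that each of them occur in a conclusion or in a clash. In graphs and expansions they behave like $\otimes$-links, so Lemma 7.2 applies to states.

Let $b$ be a child of the root, and let $\beta_1,\dots,\beta_n$ be levels outside the subtree $B_b$ at $b$. To **distribute** $b$ over $\beta_1,\dots,\beta_n$ is to do the following.

- Remove $B_b$. For each $i$, graft a fresh copy of it, with its root identified with $\beta_i$. Call the resulting tree $B'$.
- Replace the content of $b$ with $n$ copies, the $i$-th one lying at the levels of the $i$-th copy of $B_b$.
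- In each $?$-link outside $b$, replace every premise that lay in $b$ with its $n$ copies.

Write $s_1,\dots,s_n$ for the copies of the premise of $!_b$. We consider two kinds of steps on states.

- A **cut step** eliminates a root-level cut that is not a clash. Axiom cuts and $\otimes/⅋$ cuts are eliminated as before. For a cut $\langle!_b,?(t_1,\dots,t_n)\rangle$, acyclicity ensures that no $t_i$ lies in $b$. We distribute $b$ over $\ell(t_1),\dots,\ell(t_n)$ and replace the cut with the cuts $\langle s_i,t_i\rangle$. This is the usual **exponential step**.
- An **opening** of $b$ with $n$ copies is allowed when all root-level cuts are clashes. We distribute $b$ over $n$ occurrences of the root level, and replace $!_b$ with the open link $!(s_1,\dots,s_n)$.

**Lemma 7.3.** *These steps transform states into states. They never remove an open link or change its arity.*

*Proof.* Clashes remain clashes. Neither a cut being eliminated nor the content of a box contains an open link. A box being opened has its link in a conclusion or a clash. So it only remains to check acyclicity. For axiom cuts and $\otimes/⅋$ cuts, the arguments of Section 4 apply to the root graph.

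Let $v$ be a vertex of an acyclic graph at which no edge is switched. Replace $v$ with an acyclic graph $X$, and reattach its edges to $X$. An edge that is switched at its other end may moreover be replaced with any number of such edges. The result is acyclic: each switching is contained in a forest in which one vertex has been replaced with a forest.

An opening is an instance of this substitution. There $X$ is the open link joined to $n$ copies of $G_b$.

For an exponential step, first substitute for $!_b$ a positive link with $n$ premises $v_1,\dots,v_n$, giving each $v_i$ a copy of the switched edges that met $!_b$. Subdivide the premise edges of the $?$-link, so that their ends are distinct, and eliminate the cut. This preserves acyclicity by Lemma 4.1(1), whose proof only uses the shape of the graph around the cut. If $n=0$, the cut is simply deleted.

Now $v_i$ is joined by unswitched edges to $t_i$, or to the link of the outermost box containing $t_i$. In the first case, substitute $G_b$ for $v_i$. In the second, contract $v_i$ into that link. Up to subdivision, this gives the new root graph.

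Every other level has the graph of an old level, possibly with copies of $G_b$ attached by one cut each. ∎

We next compare expansions before and after a distribution. For an expansion $\tau:A\to B$, call **allocation** a bijection
$$\sigma:\{(i,a)\mid\tau(a)=\beta_i\}\longrightarrow\tau^{-1}(b).$$
Given $\sigma$, detach the subtree of $A$ rooted at each $\sigma(i,a)$, identify its root with $a$, and map it to the $i$-th copy of $B_b$. This defines an expansion $\tau_\sigma$ over $B'$.

**Lemma 7.4.** *The assignment $(\tau,\sigma)\mapsto\tau_\sigma$ induces a bijection on isomorphism classes, and preserves automorphism groups. Let $M'$ be obtained from a state $M$ by the step under consideration.*

1. *For an exponential step, allocations are the bijections between the two sets of premises of the cut in $M[\tau]$, and $M'[\tau_\sigma]$ is the corresponding reduct.*
2. *For an opening with $n$ copies, $\tau$ has $n!$ allocations if $|\tau^{-1}(b)|=n$, and none otherwise. In the former case $M'[\tau_\sigma]=M[\tau]$.*

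*Proof.* Both a pair $(\tau,\sigma)$ and an expansion over $B'$ amount to the same data. These are an expansion over $B\setminus B_b$ and, for each $i$ and each of its nodes $a$ over $\beta_i$, an expansion over $B_b$. On both sides, the isomorphisms are the isomorphisms of these data.

This identification matches the wires of $M[\tau]$ in the copy $\sigma(i,a)$ of $b$ with the wires of $M'[\tau_\sigma]$ in the $i$-th copy of the content, taken at $a$. It preserves axioms, cuts and premises, apart from the links on which the step acts.

For an exponential step, the premises of the $?$-link in $M[\tau]$ are the wires $(t_i,a)$. The new cuts join each of them to the premise of the $!$-link indexed by $\sigma(i,a)$. For an opening, an allocation is a numbering of $\tau^{-1}(b)$. ∎

Apply the orbit–stabilizer formula to the action of $\mathrm{Aut}\,\tau$ on allocations. For every isomorphism-invariant function $F\ge0$, Lemma 7.4 gives
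$$\sum_{[\tau]}\frac1{|\mathrm{Aut}\,\tau|}\sum_\sigma F(\tau_\sigma)=\sum_{[\tau']}\frac{F(\tau')}{|\mathrm{Aut}\,\tau'|}.\tag{4}$$

### 7.4. The normal form

Fix any rule for choosing among cuts and among boxes. The **machine** takes a state and an input sequence of natural numbers, and repeats the following.

1. If a cut step is possible, it performs one.
2. Otherwise, if there is a box, it chooses a child of the root, reads the next input $n$, and opens that box with $n$ copies.
3. Otherwise it halts and outputs the state, which is a normal resource net.

Let $R(M,q)$ be the set of sequences $\vec n$ such that the machine, started at $M$, reads exactly $\vec n$ and outputs $q$.

**Theorem 7.5.** *Let $P$ be an acyclic MELL net. Let $q$ be normal, with $r$ links $!$, of which $r_j$ have arity $j$. Then*
$$\#\{p\in\mathcal T(P)\mid p\to^*q\}\le\#R(P,q)\le\frac{r!}{\prod_jr_j!},$$
*and the coefficient of $q$ in the normal form of $\mathcal T(P)$ is*
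$$\frac{\#R(P,q)}{\prod_j(j!)^{r_j}}.$$

*Proof.* For a state $M$, let $E(M)$ be the set of classes $[\tau]$ such that $M[\tau]\to^*q$. Put
$$c(M)=\sum_{[\tau]}\frac{\mathrm{NF}(M[\tau])_q}{|\mathrm{Aut}\,\tau|}\in[0,\infty].$$
We show that
$$\#E(M)\le\#R(M,q),\qquad c(M)=\sum_{\vec n\in R(M,q)}\ \prod_i\frac1{n_i!}.\tag{5}$$

We first record the effect of a step. Let $M'$ be obtained from $M$ by a cut step. Then:

- $c(M)=c(M')$;
- $\#E(M)\le\#E(M')$;
- for each $[\tau]\in E(M)$, some $[\tau']\in E(M')$ satisfies $|M'[\tau']|=|M[\tau]|-2$.

For an axiom cut or a $\otimes/⅋$ cut, these follow from (3) with $\tau'=\tau$. For an exponential step, the first follows from (3), (4) and Lemma 7.4(1). For the other two, choose for each $[\tau]\in E(M)$ an allocation with $[\tau_\sigma]\in E(M')$, which exists by (3). The class $[\tau_\sigma]$ determines $[\tau]$ by Lemma 7.4.

Similarly, let $M_n$ be obtained from $M$ by opening a fixed box with $n$ copies. Lemma 7.4(2) and (4) give
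$$\#E(M)\le\sum_n\#E(M_n),\qquad c(M)=\sum_n\frac{c(M_n)}{n!}.\tag{6}$$

We now prove (5) by downward induction on the number of open links of $M$. A link in a conclusion or a clash survives every reduction. So if $M$ has more than $r$ open links, then $E(M)$ and $R(M,q)$ are empty and $c(M)=0$.

Otherwise, follow the cut steps of the machine from $M$. If they never stop, then $R(M,q)$ is empty. So is $E(M)$, since any element would give an infinite decreasing sequence of sizes. Hence (5) holds.

If they stop, the properties of cut steps let us assume that $M$ itself admits no cut step. If $M$ has no box, it is its own unique expansion and is normal, so (5) is clear. If it has a box, then $R(M,q)$ is the disjoint union over $n$ of the sets $R(M_n,q)$ prefixed with $n$. Each $M_n$ has one more open link than $M$, and (6) completes the induction.

Finally, $P$ has no open link. Each $!$-link of an output is therefore created by reading its arity. So every element of $R(P,q)$ enumerates the arities of the $!$-links of $q$. There are $r!/\prod_jr_j!$ such enumerations, and each has weight $1/\prod_j(j!)^{r_j}$. ∎

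Write $q_{\vec n}$ for the output of the machine started at $P$, when it halts after reading exactly $\vec n$. The theorem then reads
$$\mathrm{NF}(\mathcal T(P))=\sum_{\vec n}\frac{q_{\vec n}}{n_1!\cdots n_r!}.$$
The right-hand side plays the role of the Taylor expansion of the Böhm tree in [ER06]. When all $!$-links of $q$ have the same arity, at most one element of $\mathcal T(P)$ reduces to $q$.

**Example 7.6 (the bound is attained).** Let $P$ have the single conclusion $?(!_{b_1},\dots,!_{b_r})$, where the box $b_i$ contains a link $1$ behind a chain of $i$ axiom cuts. Taking $n_i$ copies of $b_i$ gives an approximant, and distinct sequences $\vec n$ give non-isomorphic nets. This approximant reduces to
$$q=\bigl(;\ ?(!(1^{n_1}),\dots,!(1^{n_r}))\bigr),$$
where $1^n$ stands for $n$ premises $1$. Permuting the $n_i$ does not change $q$, so exactly $r!/\prod_jr_j!$ approximants reduce to it. This completes the proof of **Theorem B**.

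Theorem 7.5 also gives finiteness, with no bound on the number of steps, for every $q$ such that $\mathrm{NF}(q)\ne0$. That condition cannot be dropped.

**Example 7.7.** Let $D=\,?(\bar x,!(x))$, with the axiom inside the box. Let $P=(\langle D,!(D')\rangle;)$, where $D'$ is a copy of $D$. This net is acyclic. The approximants of $D$ are the trees $d_n=\,?(\bar x_1,\dots,\bar x_n,!(x_1,\dots,x_n))$. Put
$$p_0=(\langle d_0,!(d_0)\rangle;),\qquad p_n=(\langle d_n,!(d_{n-1},\dots,d_0,d_0)\rangle;).$$
All these nets belong to $\mathcal T(P)$. Pairing the $!$-link of $d_n$ with $d_{n-1}$ gives $p_n\to^*p_{n-1}$. So $p_0$ has infinitely many antireducts in $\mathcal T(P)$.

## 8. Conclusion

The length of switching paths controls parallel cut elimination at a cost of exactly one exponential per step. For the loss of size in a single step with $m\ge1$, we have also found the exact exponential rate. In the other bounds of Theorem A we have not determined the best constant in front of $n$, and we have made no attempt to optimize the ones we give.

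For Taylor expansion, acyclicity alone suffices. It gives finiteness for any fixed number of parallel steps, and it gives a normal form with explicit rational coefficients, whether or not the MELL net itself is normalizable.
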